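\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ki}{\mathcal{K}}
\newcommand{\Ei}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ap}{\mathrm{ap}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Phase retrieval for reducible representations of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a unitary representation of a connected Lie group does phase retrieval if and only if its subrepresentation on the vectors that are almost periodic under the commutator subgroup does. If this subrepresentation is zero, then the matrix coefficients of a generic window satisfy no polynomial relations beyond those that follow from linear ones.

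For groups without compact simple quotients, such as solvable groups, we obtain an explicit necessary and sufficient criterion. It applies to all direct sums of irreducible representations and, when the group is semisimple, to all representations. The only obstruction it involves is a reflection symmetry of characters and Schr\"odinger representations.
\end{abstract}
\maketitle

\noindent \textbf{\small Keywords:} {\small phase retrieval; reducible representation; connected Lie group; Mautner phenomenon; group frame; wavelet transform}

\noindent \textbf{\small AMS Subject Classification:} {\small 42C15; 22D10; 22E45; 42C40; 94A12}

\section{Introduction}

Phase retrieval for frames asks whether a vector is determined, up to a unimodular factor, by the moduli of its frame coefficients \cite{BCE,GKR}. Many of the systems for which this question matters, including time-frequency and wavelet systems, are orbits of group representations. Let $\pi$ be a unitary representation of a locally compact group $G$ on a Hilbert space $\Hi$. All representations in this paper are strongly continuous, and all Hilbert spaces are separable. For a window $\eta\in\Hi$ we write
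\[
V_\eta f(g)=\langle f,\pi(g)\eta\rangle\qquad (f\in\Hi,\ g\in G).
\]
The vector $\eta$ \textbf{does phase retrieval} if $|V_\eta f|=|V_\eta h|$ implies $h\in\T f$, where $\T$ is the unit circle. The representation \textbf{does phase retrieval} if it has such a vector.

Work on this property has concentrated on irreducible representations. For finite groups we mention \cite{BF,LJBCH,BFO}. For Lie groups, the classical cases are the short-time Fourier transform \cite{GKR} and the Cauchy wavelet transform on the Hardy space \cite{MW}. F\"uhr and Oussa \cite{FO} proved that every irreducible representation of a simply connected nilpotent Lie group does phase retrieval. Recently, F\"uhr \cite{Fu} obtained phase retrieval, and the stronger property of operator recovery, for the irreducible square-integrable quasi-regular representations of the groups $\R^d\rtimes H$.

In \cite{FO}, the irreducible case is presented as the first step towards arbitrary representations, with the warning that the next step is not automatic. Phase retrieval passes to subrepresentations, but good windows for $\sigma$ and for its conjugate $\overline\sigma$ need not add up to a good window for $\sigma\oplus\overline\sigma$. The present paper treats arbitrary representations of connected Lie groups. Two examples show the mechanisms that decide the problem.

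\begin{example}\label{ex:reflection} (A reflection)
The Schr\"odinger representation $\sigma$ of the Heisenberg group $\mathbb{H}^n$, of dimension $2n+1$, acts on $L^2(\R^n)$ by unimodular multiples of time-frequency shifts. The operator $Rf(x)=f(-x)$ satisfies
\begin{equation}\label{eq:R}
R\sigma(g)\in\T\,\sigma(g)^{-1}R\qquad(g\in\mathbb{H}^n).
\end{equation}
Thus $|\langle R\eta_1,\sigma(g)\eta_2\rangle|=|\langle R\eta_2,\sigma(g)\eta_1\rangle|$, and a window $(\eta_1,\eta_2)$ for $\sigma\oplus\sigma$ cannot distinguish $(0,R\eta_1)$ from $(R\eta_2,0)$. So $\sigma\oplus\sigma$ does not do phase retrieval with any window. The same symmetry underlies the counterexamples of Grohs and Liehr for spectrograms sampled on lattices \cite{GL}.
\end{example}

\begin{example}\label{ex:affine} (A contraction)
In the $ax+b$ group, let $a_n$ be the dilation by $n$ and $b_n$ the translation by $1/n$. Then $b_n\to e$, while $a_nb_na_n^{-1}$ is the translation $c$ by $1$. For large $n$, the operator $\pi(b_n)$ hardly moves a given vector $\eta_0$, but
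\[
\pi(a_nb_n^t)\,\pi(a_n)^{-1}\xi=\pi(c)^t\xi\qquad(t\in\mathbb{Z}).
\]
Hence the orbit of $\eta_0+\varepsilon\pi(a_n)^{-1}\xi$ contains a small, translated and almost exact copy of a finite piece of the sequence $(\pi(c)^t\xi)_t$. Here $\xi$ can be prescribed at will, and irreducibility plays no role.
\end{example}

\subsection{Main contributions of our paper}

Let $G$ be a connected Lie group with commutator subgroup $[G,G]$. The space
\[
\Hi_\ap=\{f\in\Hi:\ \pi([G,G])f\text{ is relatively compact}\}
\]
is closed and invariant, and we denote the corresponding subrepresentation by $\pi_\ap$. A property holds for \textbf{generic} vectors if it holds on a dense $G_\delta$ set. Our main results are as follows.

\begin{itemize}
\item An arbitrary unitary representation $\pi$ does phase retrieval if and only if $\pi_\ap$ does (Theorem \ref{thm:reduction}).
\item If $\Hi_\ap=0$, then for generic $\eta$ and all linearly independent $f_1,\dots,f_r$, the $2r$ functions $V_\eta f_j$, $\overline{V_\eta f_j}$ are algebraically independent on every set of positive Haar measure (Theorem \ref{thm:reduction}). There is no restriction on multiplicities.
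\item For groups without compact simple quotients, the reflection of Example \ref{ex:reflection} accounts for all failures of phase retrieval, unless $\pi_\ap$ has singular continuous spectrum (Theorem \ref{thm:criterion}). For these groups, this settles the problem for all direct sums of irreducibles, and in the semisimple case for all representations (Corollary \ref{cor:cases}).
\item For every infinite closed group $H<GL(d,\R)$, the associated wavelet transform does phase retrieval with a suitable window. The window can be chosen admissible whenever admissible windows exist (Theorem \ref{thm:wavelet}).
\end{itemize}

The Lie group theorem of \cite{FO} is the nilpotent, irreducible case of Theorem \ref{thm:criterion}, and Theorem \ref{thm:wavelet} removes the irreducibility assumption from the phase retrieval statement of \cite{Fu}. From \cite{FO} we take the idea of strengthening an induction hypothesis by the almost everywhere nonvanishing of matrix coefficients, but we do not use induced representations. The conjugation in Example \ref{ex:affine} goes back to Mautner \cite{Ma}, and adding small, distant copies of test vectors is the usual way of constructing hypercyclic vectors \cite{BM}. Apart from textbook material, the proofs rely on Nelson's theorem on analytic vectors \cite{Ne} and on Moore's form of the Mautner phenomenon \cite{Mo}.

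\section{Generic vectors}

By a polynomial on $\C^r$ we mean a polynomial in the coordinates and their complex conjugates. The following definition allows us to treat phase retrieval and algebraic independence together.

\begin{definition}
A \textbf{test} is a tuple $\tau=(p;f_1,\dots,f_r)$, consisting of a polynomial $p$ on $\C^r$ and vectors $f_j\in\Hi$, of one of the following two kinds.
\begin{enumerate}
\item[(i)] \textbf{Phase tests}: $r=2$, $p=|z_1|^2-|z_2|^2$, and $f_2\notin\T f_1$.
\item[(ii)] \textbf{Algebraic tests}: $p\neq0$, and $f_1,\dots,f_r$ are linearly independent.
\end{enumerate}
Put $\tau_\eta=p(V_\eta f_1,\dots,V_\eta f_r)$. The vector $\eta$ \textbf{passes} $\tau$ if $\tau_\eta\not\equiv0$, and \textbf{passes $\tau$ strongly} if $\tau_\eta\ne0$ almost everywhere on $G$. It is \textbf{(strongly) free} if it passes all algebraic tests (strongly).
\end{definition}

A vector does phase retrieval if and only if it passes all phase tests. Free vectors do phase retrieval: independent pairs are covered by the polynomial $|z_1|^2-|z_2|^2$, and dependent pairs by the injectivity of $V_\eta$. If $\eta$ passes all tests of one kind, then so does its projection onto a closed invariant subspace, with respect to the subrepresentation.

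\begin{lemma}\label{lem:baire}
Let $G$ be a connected Lie group, and let $\Hi=\bigoplus_{i\geq1}\Hi_i$ be an orthogonal sum of invariant subspaces, some of which may be zero. Put $\Hi^{(m)}=\Hi_1\oplus\dots\oplus\Hi_m$.
\begin{enumerate}
\item[(a)] Fix one kind of tests. Suppose that for every $m$, the vectors of $\Hi^{(m)}$ passing all tests in $\Hi^{(m)}$ are dense in $\Hi^{(m)}$. Then a generic $\eta\in\Hi$ passes all tests in $\Hi$ strongly.
\item[(b)] Let $\eta_i\in\Hi_i$ be such that $\eta_1+\dots+\eta_m$ does phase retrieval on $\Hi^{(m)}$, for every $m$. Then there are $s_i>0$ such that $\sum_is_i\eta_i$ converges and does phase retrieval on $\Hi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r$, and fix bounds on the degree and coefficients of $p$ and on the norms of the $f_j$. (For phase tests, fix $p$ itself.) With the weak topology on the vectors, the tuples satisfying these bounds form a compact metrizable space. The tests form an open subset of it. Indeed, $f_2\notin\T f_1$ means that $|\langle f_1,u\rangle|\neq|\langle f_2,u\rangle|$ for some $u$, and linear independence means that some determinant $\det(\langle f_j,u_k\rangle)$ is nonzero. So countably many compact sets $\Ki$ of tests cover all tests of the given kind.

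If $\eta_n\to\eta$ in norm and $\tau_n\to\tau$ in $\Ki$, then $(\tau_n)_{\eta_n}\to\tau_\eta$ pointwise. Therefore the set $O(\Ki)$ of vectors passing all tests in $\Ki$ is open.

Let $P_m$ be the projection onto $\Hi^{(m)}$, and let $P_m\tau=(p;P_mf_1,\dots,P_mf_r)$. The sets $\{\tau\in\Ki:P_m\tau\text{ is a test}\}$ are open in $\Ki$, increase with $m$, and cover $\Ki$. Hence one of them equals $\Ki$. For $\eta\in\Hi^{(m)}$ we have $\tau_\eta=(P_m\tau)_\eta$. We conclude:
\begin{equation}\label{eq:trunc}
\text{for large $m$, every $\eta\in\Hi^{(m)}$ passing all tests in $\Hi^{(m)}$ lies in $O(\Ki)$.}
\end{equation}

For part (a), note that $O(\Ki)$ is open and dense, by \eqref{eq:trunc}. The vectors $\eta$ for which $g\mapsto\pi(g)\eta$ is real analytic are dense in $\Hi$ \cite{Ne}, so those lying in $O(\Ki)$ are dense as well. Since $G$ is connected, they pass every test in $\Ki$ strongly. For compact $C\subset G$ and $\delta>0$, consider the set of $\eta$ such that, for all $\tau\in\Ki$, the zero set of $\tau_\eta$ in $C$ has Haar measure less than $\delta$. We have just seen that this set is dense. It is also open, because the measure of the zero set in $C$ is upper semicontinuous under pointwise convergence, by Fatou's lemma. Intersecting over countably many $\Ki$, $C$ and $\delta$ proves (a).

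For part (b), observe that $\sum_{i\le m}s_i\eta_i$ does phase retrieval on $\Hi^{(m)}$ for any $s_i>0$, since the factors can be absorbed into the signal. Let $\Ki_1,\Ki_2,\dots$ be compact sets covering the phase tests. By \eqref{eq:trunc}, there are $m_1<m_2<\cdots$ such that $\sum_{i\le m_k}s_i\eta_i\in O(\Ki_k)$, whatever the positive numbers $s_i$ are. As the sets $O(\Ki_k)$ are open, we can choose the $s_i$ successively so small that the series converges and its sum lies in all of them.
\end{proof}

We next formalize Example \ref{ex:affine}. The following two lemmas hold for any locally compact group.

\begin{lemma}\label{lem:copy}
Let $a_n,b_n\in G$ be such that $b_n\to e$ and $\pi(a_nb_na_n^{-1})$ converges strongly to a unitary operator $U$. Let $D\subset\Hi$ be countable. Then a generic $\eta\in\Hi$ has the following property.
\begin{enumerate}
\item[(M)] For all $\xi\in D$, $m\in\mathbb{N}$ and $\delta>0$, there are $\varepsilon\in(0,\delta)$, $y\in\Hi$ and $g_0,\dots,g_m\in G$ with
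\[
\|\pi(g_t)\eta-y-\varepsilon U^t\xi\|<\delta\varepsilon^2\qquad(t=0,\dots,m).
\]
\end{enumerate}
The same is true for a generic element of any Banach space $\mathcal{B}$ that is continuously embedded in $\Hi$, provided that for each $\xi\in D$ the sequence $(\pi(a_n)^{-1}\xi)_n$ is bounded in $\mathcal{B}$.
\end{lemma}

\begin{proof}
It suffices to consider $\delta=1/k$, $k\in\mathbb{N}$. For fixed $\xi,m,\delta$, the condition in (M) defines an open subset of $\mathcal{B}$, and we show that it is dense. Given $\eta_0\in\mathcal{B}$ and $\varepsilon\in(0,\delta)$, put
\[
\eta=\eta_0+\varepsilon\pi(a_n)^{-1}\xi,\qquad g_t=a_nb_n^t,\qquad y=\pi(a_n)\eta_0.
\]
Then $\|\eta-\eta_0\|_{\mathcal{B}}=O(\varepsilon)$ uniformly in $n$, and
\[
\pi(g_t)\eta-y-\varepsilon U^t\xi=\pi(a_n)\big(\pi(b_n^t)\eta_0-\eta_0\big)+\varepsilon\big(\pi(a_nb_na_n^{-1})^t-U^t\big)\xi .
\]
For fixed $\varepsilon$, the right-hand side tends to zero as $n\to\infty$. Baire's theorem finishes the proof.
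\end{proof}

\begin{lemma}\label{lem:free}
In the setting of Lemma \ref{lem:copy}, assume that $U$ has no eigenvectors and that $D$ is dense in $\Hi$. Then every $\eta$ with property \textup{(M)} is free.
\end{lemma}

\begin{proof}
Let $(p;f_1,\dots,f_r)$ be an algebraic test, and let $d=\deg p$. The map $\Phi(x)=(\langle f_j,x\rangle)_{j\le r}$ is a real linear surjection $\Hi\to\C^r$. Call a finite tuple of points of $\C^r$ \emph{determining} if no nonzero polynomial of degree at most $d$ vanishes on it. This is a rank condition, hence stable under small perturbations. Choose $\xi_1,\dots,\xi_L$ such that $(\Phi(\xi_k))_{k\le L}$ is determining.

Since $U$ has continuous spectrum, Wiener's theorem shows that for each $\kappa>0$, the integers $t>0$ with $|\Phi(U^{\pm t}\xi_l)|<\kappa$ for both signs and all $l$ form a set of density one. So we can successively choose $0=t_1<\dots<t_L$ with all positive differences in this set. For $\xi=\sum_lU^{-t_l}\xi_l$, we get $|\Phi(U^{t_k}\xi)-\Phi(\xi_k)|<L\kappa$. Taking $\kappa$ small and then approximating $\xi$, we find $\xi\in D$ such that $(\Phi(U^{t_k}\xi))_{k\le L}$ is determining.

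Apply (M) to this $\xi$, with $m=t_L$ and small $\delta$. The points
\[
z_k=\varepsilon^{-1}\big(\Phi(\pi(g_{t_k})\eta)-\Phi(y)\big)=\Phi(U^{t_k}\xi)+O(\delta)
\]
still form a determining tuple. The polynomial $z\mapsto p(\Phi(y)+\varepsilon z)$ is nonzero and has degree $d$, so it is nonzero at some $z_k$. This says that $\eta$ passes the test.
\end{proof}

\section{Connected Lie groups}

In this section and the next, $G$ is a connected Lie group with Lie algebra $\g$. Passing to the universal cover changes neither $\Hi_\ap$ nor any of the properties under consideration. We therefore assume that $G$ is simply connected, so that its normal analytic subgroups are closed. Given $Y\in\g$, we refer to the joint eigenvectors of the operators $\pi(\exp tY)$, $t\in\R$, as \textbf{eigenvectors of $Y$}.

Lemma \ref{lem:free} only applies to the part of $\Hi$ on which $U$ has continuous spectrum. We first show how a window on that part can be combined with an arbitrary good window on the rest.

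\begin{lemma}\label{lem:glue}
Let $\pi=\pi_1\oplus\pi_2$ on $\Hi_1\oplus\Hi_2$, and let $Y\in\g$. Assume that $Y$ has no eigenvectors in $\Hi_1$, and that $\Hi_2$ is a sum of finitely many eigenspaces of $Y$. Let $\eta_1\in\Hi_1$ be strongly free. If $\eta_2\in\Hi_2$ does phase retrieval, or is free, then $\eta_1+\eta_2$ has the same property.
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the set of continuous functions $c$ on $G$ for which there is a finite set $\Lambda\subset\R$ such that
\[
c(\exp(tY)g)=\sum_{\lambda\in\Lambda}c_\lambda(g)e^{i\lambda t}\qquad(t\in\R,\ g\in G),
\]
with suitable functions $c_\lambda$. This is a unital algebra, closed under conjugation, which contains $V_{\eta_2}\Hi_2$.

\medskip\noindent
\textbf{Step 1: Independence over $\mathcal{A}$.}
Let $u_1,\dots,u_r\in\Hi_1$ be linearly independent, and put $\Psi=(V_{\eta_1}u_j)_{j\le r}$. Let $m_\alpha$ be finitely many distinct monomials on $\C^r$, and let $c_\alpha\in\mathcal{A}$. We claim that
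\begin{equation}\label{eq:relative}
\sum_\alpha c_\alpha\, m_\alpha(\Psi)\equiv0\quad\Longrightarrow\quad c_\alpha\equiv0\text{ for all }\alpha.
\end{equation}
Take a common frequency set $\Lambda$ for the $c_\alpha$, and let $L$ be the number of functions $\varphi_{\alpha,\lambda}(t,z)=e^{i\lambda t}m_\alpha(z)$. We choose points $(t_k,z^k)\in\R\times\C^r$, $k=1,\dots,L$, so that
\begin{enumerate}
\item[(i)] the $Lr$ vectors $\pi(\exp(-t_kY))u_j$ are linearly independent;
\item[(ii)] the $L$ rows $(\varphi_{\alpha,\lambda}(t_k,z^k))_{\alpha,\lambda}$ are linearly independent.
\end{enumerate}
Suppose that fewer than $L$ points have been chosen. By Wiener's theorem, the vectors $\pi(\exp(-tY))u_j$ can be made almost orthogonal to all the earlier ones, while their own Gram matrix does not depend on $t$. Thus (i) is preserved for all $t$ in some nonempty open set. Moreover, some nontrivial linear combination $\varphi$ of the $\varphi_{\alpha,\lambda}$ vanishes at the points already chosen. The polynomial $\varphi(t,\cdot)$ is nonzero for all $t$ outside a discrete set. We can therefore pick $t$ in the open set and $z$ with $\varphi(t,z)\neq0$, which preserves (ii).

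By (ii), the determinant $\Delta(w^1,\dots,w^L)=\det(\varphi_{\alpha,\lambda}(t_k,w^k))$ is a nonzero polynomial on $\C^{Lr}$. We have
\[
\Psi(\exp(t_kY)g)=\big(V_{\eta_1}(\pi(\exp(-t_kY))u_j)(g)\big)_{j\le r}.
\]
By (i) and strong freeness, $\Delta$ is nonzero at $w^k=\Psi(\exp(t_kY)g)$ for almost every $g$. Evaluating the left-hand side of \eqref{eq:relative} at the $L$ points $\exp(t_kY)g$ gives a homogeneous linear system for the numbers $(c_\alpha)_\lambda(g)$, with this determinant. Hence $c_\alpha=0$ almost everywhere, and by continuity everywhere.

\medskip\noindent
\textbf{Step 2: Phase retrieval.}
Let $\eta=\eta_1+\eta_2$, and suppose that $|V_\eta f|=|V_\eta h|$, where $f=f_1+f_2$ and $h=h_1+h_2$. If $f_1=h_1=0$, we use the property of $\eta_2$. Otherwise, choose a basis $(u_j)$ of the span of $f_1,h_1$. Then $V_{\eta_1}f_1=\ell(\Psi)$ and $V_{\eta_1}h_1=\ell'(\Psi)$, with complex linear forms $\ell,\ell'$. Put $F=V_{\eta_2}f_2$ and $F'=V_{\eta_2}h_2$. By \eqref{eq:relative}, all coefficients of
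\[
|F+\ell(z)|^2-|F'+\ell'(z)|^2,
\]
viewed as a polynomial in $z$, vanish. The quadratic part gives $\ell'=c\ell\ne0$ with $c\in\T$, so $h_1=cf_1$. The complex linear part gives $\overline F\ell=\overline{F'}\ell'$, so $F'=cF$. Since $V_{\eta_2}$ is injective, $h=cf$.

\medskip\noindent
\textbf{Step 3: Freeness.}
Given an algebraic test $(p;f_1,\dots,f_s)$, choose bases $(u_j)$ and $(u'_j)$ for the spans of the components of the $f_i$ in $\Hi_1$ and $\Hi_2$, respectively. Let $\Psi'=(V_{\eta_2}u'_j)_j$. Then $(V_\eta f_i)_i=T(\Psi,\Psi')$ for a surjective linear map $T$. Write the nonzero polynomial $p\circ T$ as $\sum_\alpha q_\alpha(z')m_\alpha(z)$. If $\eta_2$ is free, one of the functions $q_\alpha(\Psi')\in\mathcal{A}$ is nonzero. By \eqref{eq:relative}, $\eta$ passes the test.
\end{proof}

To find suitable elements $Y$, we use the following theorem of Moore \cite{Mo}. \emph{Let $G$ be a connected Lie group and $Y\in\g$, and let $\mathfrak{h}$ be the smallest ideal of $\g$ such that $\Ad(\exp\R Y)$ acts on $\g/\mathfrak{h}$ by a relatively compact group. Then, in any unitary representation, a vector fixed by $\exp\R Y$ is fixed by $\exp\mathfrak{h}$.} The conclusion also holds for eigenvectors of $Y$. To see this, apply the theorem to $(Y,1)\in\g\oplus\R$, which has the same ideal $\mathfrak{h}$, and to the outer tensor product of $\pi$ with a suitable character of $\R$.

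We say that an ideal $\kk\subset\g$ \textbf{acts diagonally} if $\Hi$ is an orthogonal sum of $G$-invariant subspaces, called blocks, on each of which $\exp\kk$ acts by scalars.

\begin{lemma}\label{lem:step}
Suppose that an ideal $\kk\subset[\g,\g]$ of $\g$ acts diagonally. Then one of the following holds.
\begin{enumerate}
\item[(a)] The algebra $[\g,\g]/\kk$ is a compact semisimple quotient of $\g$, possibly zero, and $\Hi=\Hi_\ap$.
\item[(b)] There is $Y\in[\g,\g]\setminus\kk$ whose eigenspaces are $G$-invariant. Their orthogonal sum $\Ei$ contains $\Hi_\ap$, and the ideal generated by $\kk$ and $Y$ acts diagonally on $\Ei$. A generic vector of $\Ei^\perp$ is strongly free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the analytic subgroup with Lie algebra $\kk$.

Assume first that $\Ad(G)$ is bounded on $\g/\kk$. Then $\g/\kk$ is the direct sum of its center and the compact semisimple algebra $[\g,\g]/\kk$. By Levi's theorem, $[\g,\g]/\kk$ lifts to a subalgebra of $[\g,\g]$. Its analytic subgroup $S$ is compact, and $[G,G]=KS$. For $f$ in a block, $\pi([G,G])f$ is contained in the compact set $\T\pi(S)f$. This proves (a).

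Otherwise, there are $a_n\in G$ and $X_n\to0$ in $\g$ such that $\Ad(a_n)X_n$ has norm one in $\g/\kk$. After passing to a subsequence,
\[
\Ad(a_n)X_n\to Y\pmod\kk,\qquad Y\notin\kk.
\]
Since $\Ad(a)X-X\in[\g,\g]$, we have $Y\in[\g,\g]$. On $\g/\kk$, the map $\ad Y$ is a limit of conjugates of $\ad X_n$, so it is nilpotent. Hence it is also nilpotent on $\g/[\g,\kk]$.

Let $\mathfrak{h}$ be the ideal in Moore's theorem, and put $\mathfrak{j}=\mathfrak{h}+[\g,\kk]$. On $\g/\mathfrak{j}$, the map $\ad Y$ is both semisimple and nilpotent. Thus $Y$ is central modulo $\mathfrak{j}$. Because $\kk$ acts diagonally, $\exp[\g,\kk]$ acts trivially, and so every eigenvector of $Y$ is fixed by $\exp\mathfrak{j}$. The space of all vectors fixed by $\exp\mathfrak{j}$ is $G$-invariant, and on it $\pi(\exp tY)$ commutes with $\pi(G)$. Therefore the eigenspaces of $Y$ are invariant.

A vector with relatively compact orbit under $\exp\R Y\subset[G,G]$ lies in the closed span of the eigenvectors. This gives $\Hi_\ap\subset\Ei$. Both $\Ei^\perp$ and the eigenspaces split along the blocks. On the intersection of a block with an eigenspace, the elements of $G$ acting by scalars form a closed normal subgroup, whose Lie algebra contains $\kk$ and $Y$. So the ideal generated by $\kk$ and $Y$ acts diagonally on $\Ei$.

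Finally, put $b_n=\exp X_n$. Then $a_nb_na_n^{-1}\to\exp Y$ in $G/K$, so we can write $a_nb_na_n^{-1}=k_nc_n$ with $k_n\in K$ and $c_n\to\exp Y$. Along a subsequence, the scalars by which $k_n$ acts converge on each of the countably many blocks. Hence $\pi(a_nb_na_n^{-1})$ converges strongly to $U=W\pi(\exp Y)$, where $W$ is a unimodular scalar on each block. The spectral measure of $Y$ on $\Ei^\perp$ has no atoms. Consequently, neither $\pi(\exp Y)$ nor $U$ has an eigenvector there. By Lemmas \ref{lem:copy} and \ref{lem:free}, free vectors are dense in $\Ei^\perp$, and Lemma \ref{lem:baire}(a), applied with a single summand, finishes the proof.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:reduction}
Let $\pi$ be a unitary representation of a connected Lie group.
\begin{enumerate}
\item[(a)] $\pi$ does phase retrieval if and only if $\pi_\ap$ does.
\item[(b)] Suppose that the vectors doing phase retrieval for $\pi_\ap$ are dense in $\Hi_\ap$. Then a generic $\eta\in\Hi$ has the following property: if $|V_\eta f|=|V_\eta h|$ on a set of positive Haar measure, then $h\in\T f$.
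\item[(c)] If $\Hi_\ap=0$, then a generic $\eta\in\Hi$ is strongly free.
\end{enumerate}
\end{theorem}

\begin{proof}
The ``only if'' part of (a) holds because phase retrieval passes to subrepresentations. We prove the other assertions for all representations in which a given ideal $\kk\subset[\g,\g]$ acts diagonally, by downward induction on $\dim\kk$. The case $\kk=0$ is the theorem.

In case (a) of Lemma \ref{lem:step}, which occurs in particular for $\kk=[\g,\g]$, we have $\pi=\pi_\ap$. Then (a) and (c) are trivial, and (b) follows from Lemma \ref{lem:baire}(a).

In case (b) of that lemma, write $\Hi=\Ei^\perp\oplus\Ei_1\oplus\Ei_2\oplus\cdots$, where the $\Ei_i$ are the eigenspaces of $Y$. The induction hypothesis applies to the subrepresentation on $\Ei$, and its almost periodic part is again $\pi_\ap$.

Suppose that $\pi_\ap$ does phase retrieval. By induction, some $\sum_i\eta_i\in\Ei$, with $\eta_i\in\Ei_i$, does phase retrieval on $\Ei$. Then $\eta_1+\dots+\eta_m$ does so on $\Ei_1\oplus\dots\oplus\Ei_m$. Pick a strongly free vector $\eta_0\in\Ei^\perp$. By Lemma \ref{lem:glue}, $\eta_0+\eta_1+\dots+\eta_m$ does phase retrieval on $\Ei^\perp\oplus\Ei_1\oplus\dots\oplus\Ei_m$, for every $m$. Lemma \ref{lem:baire}(b) now gives (a).

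Under the hypothesis of (b), vectors doing phase retrieval are dense in $\Ei$, by induction. By projection, they are dense in each $\Ei_1\oplus\dots\oplus\Ei_m$. Strongly free vectors are dense in $\Ei^\perp$. So Lemma \ref{lem:glue} shows that vectors doing phase retrieval are dense in $\Ei^\perp\oplus\Ei_1\oplus\dots\oplus\Ei_m$, and Lemma \ref{lem:baire}(a) gives (b). The same argument with free vectors gives (c).
\end{proof}

Taking $h=0$ in (b) shows that a generic vector has the full support property of \cite{FO}. Part (c) goes well beyond phase retrieval. For instance, it shows that $f$ is determined by the real part of $V_\eta f$ on any set of positive measure. It also shows that every finite rank operator $B$ is determined by the values of $\langle B\pi(g)\eta,\pi(g)\eta\rangle$ on such a set.

\section{Groups without compact simple quotients}

We now assume that $\g$ has no compact simple quotient. This holds for all solvable groups, and for semisimple groups without compact factors. Apply Lemma \ref{lem:step} repeatedly to $\pi_\ap$, starting from $\kk=0$. In case (b) we always have $\Ei=\Hi_\ap$, and case (a) can only occur for $\kk=[\g,\g]$. Hence $[\g,\g]$ acts diagonally on $\Hi_\ap$, that is,
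\[
\Hi_\ap=\bigoplus_\omega\Hi_\omega,\qquad\Hi_\omega=\{f:\ \pi(\exp X)f=e^{i\omega(X)}f\text{ for all }X\in[\g,\g]\}.
\]
Here $\omega$ runs through the real linear forms on $[\g,\g]$ that vanish on $[\g,[\g,\g]]$. Each $\Hi_\omega$ is invariant, and at most countably many are nonzero.

For $\omega\neq0$, the algebra $\g/\ker\omega$ has a one-dimensional, central derived algebra. So the representation on $\Hi_\omega$ factors through a group $\mathbb{H}^n\times\R^k$. By the Stone--von Neumann theorem \cite{Fo}, it is an outer tensor product
\begin{equation}\label{eq:SvN}
\pi|_{\Hi_\omega}\simeq\sigma\otimes\rho_\omega,
\end{equation}
where $\sigma$ is a Schr\"odinger representation of $\mathbb{H}^n$ and $\rho_\omega$ is a representation of $\R^k$. For $\omega=0$ the same holds, with the factors $\mathbb{H}^n$ and $\sigma$ omitted.

We say that $\pi_\ap$ has \textbf{no singular continuous spectrum} if every $\rho_\omega$ is the sum of a part spanned by eigenvectors and a part with absolutely continuous spectral measure. This is automatic if $\pi$ is a direct sum of irreducibles, because then so is every $\rho_\omega$. Note that it places no condition on the orthogonal complement of $\Hi_\ap$.

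The next lemma is the general form of Example \ref{ex:reflection}.

\begin{lemma}\label{lem:obstruction}
Let $\Hi',\Hi''\subset\Hi$ be nonzero, mutually orthogonal, closed invariant subspaces. Let $A:\Hi'\to\Hi''$ be unitary or antiunitary, with $A\pi(g)\in\T\,\pi(g)^{-1}A$ for all $g\in G$. Then $\pi$ does not do phase retrieval.
\end{lemma}

\begin{proof}
Let $\eta',\eta''$ be the components in $\Hi',\Hi''$ of a window $\eta$. Then
\[
|\langle A\eta',\pi(g)\eta''\rangle|=|\langle A\pi(g)\eta',\eta''\rangle|=|\langle A^{-1}\eta'',\pi(g)\eta'\rangle| .
\]
So the orthogonal vectors $f=A\eta'$ and $h=A^{-1}\eta''$ satisfy $|V_\eta f|=|V_\eta h|$. If $\eta$ did phase retrieval, we would get $f=h=0$. But then $\eta'=0$, and $V_\eta$ would vanish on $\Hi'$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $G$ be a connected Lie group whose Lie algebra has no compact simple quotient. Let $\pi$ be a unitary representation of $G$ such that $\pi_\ap$ has no singular continuous spectrum. Then $\pi$ does phase retrieval if and only if
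\begin{equation}\label{eq:criterion}
\Hi_\omega+\Hi_{-\omega}\text{ is irreducible or zero, for every }\omega.
\end{equation}
In that case, a generic vector does phase retrieval from every set of positive Haar measure.
\end{theorem}

\begin{proof}
\textbf{Step 1: Necessity.}
Suppose that $\Hi_\omega$ is reducible. Then $\rho=\rho_\omega$ has two orthogonal eigenvectors, or a nonzero absolutely continuous part. We claim that there is a unitary map $J$ between two nonzero orthogonal $\rho$-invariant subspaces with $J\rho(x)\in\T\,\rho(-x)J$ for all $x\in\R^k$.

In the first case, let $J$ map one unit eigenvector to the other. In the second case, $\rho$ contains the representation by multiplication with $e^{i\langle x,s\rangle}$ on $L^2(S)$, for some set $S\subset\R^k$ of finite positive measure. Since $1_S*1_S\ne0$, there is $s_0$ such that $S\cap(s_0-S)$ has positive measure. Let $S'$ be the intersection of this set with an open half-space whose boundary contains $s_0/2$. Then $S'$ and $s_0-S'$ are disjoint subsets of $S$ of positive measure, and $J\varphi(s)=\varphi(s_0-s)$ has the required property.

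By \eqref{eq:R} and \eqref{eq:SvN}, Lemma \ref{lem:obstruction} applies to $A=R\otimes J$, or to $A=J$ if $\omega=0$.

The remaining way for \eqref{eq:criterion} to fail is that $\omega\neq0$, and both $\Hi_\omega$ and $\Hi_{-\omega}$ are irreducible. They then carry $\sigma\otimes\chi$ and $\overline\sigma\otimes\chi'$, with characters $\chi,\chi'$. Realize $\overline\sigma$ on $L^2(\R^n)$ by complex conjugation. Then the lemma applies to the antiunitary map $Af=\overline{Rf}$.

\medskip\noindent
\textbf{Step 2: Choosing the window.}
Assume \eqref{eq:criterion}. By Theorem \ref{thm:reduction}(b) and Lemma \ref{lem:baire}(a), it suffices to show that vectors doing phase retrieval are dense in a finite sum $\Hi=\bigoplus_j\Hi_j$ of irreducible spaces $\Hi_j=\Hi_{\omega_j}$, where $\omega_j\neq\pm\omega_k$ for $j\neq k$. We reserve the index $j=0$ for the form $\omega_0=0$, if it occurs. In that case $\dim\Hi_0=1$. Subscripts on vectors will denote components.

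A vector with almost everywhere nonvanishing ambiguity function does phase retrieval for the Schr\"odinger representation \cite{GKR}. This applies to every nonzero analytic vector. By Lemma \ref{lem:baire}(a), a generic vector of each $\Hi_j$ does phase retrieval on $\Hi_j$.

Choose $Z,X\in\g$ such that the numbers $\lambda_j=\omega_j([Z,X])$ have distinct absolute values and are nonzero for $j\ne0$. This only requires avoiding the zeros of finitely many nonzero polynomials. Rescale $X$ so that $|\lambda_j|<1$ for all $j$. With $a_n=\exp(nZ)$ and $b_n=\exp(X/n)$, we have $\pi(a_nb_na_n^{-1})=e^{i\lambda_j}\pi(b_n)$ on $\Hi_j$. So Lemma \ref{lem:copy} applies, with $U=e^{i\lambda_j}$ on $\Hi_j$. We take $D=\bigoplus_jD_j$, where $D_j\ni0$ is countable and dense in $\Hi_j$.

A generic $\eta$ has property (M), and each of its components $\eta_j$ does phase retrieval. We show that every such $\eta$ does phase retrieval.

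\medskip\noindent
\textbf{Step 3: Separating frequencies.}
Let $|V_\eta f|=|V_\eta h|$. We must show that the Hermitian form
\[
\beta(x,x')=\langle x,f\rangle\langle f,x'\rangle-\langle x,h\rangle\langle h,x'\rangle
\]
is zero. We know that $\beta(x,x)=0$ for $x\in\pi(G)\eta$. Replace $x$ by $\pi(\exp T)x$, with $T\in[\g,\g]$, and use the linear independence of characters. This shows that for every linear form $\gamma$ on $[\g,\g]$,
\[
Q_\gamma(x):=\sum_{\omega_k-\omega_l=\gamma}\beta(x_k,x_l)=0\qquad(x\in\pi(G)\eta).
\]
Fix $\xi\in D$, and apply (M) with $m=5$ and $\delta\to0$. The vectors $y$ remain bounded, so
\begin{equation}\label{eq:freq}
Q_\gamma(y+\varepsilon U^t\xi)=O(\delta\varepsilon^2)\qquad(t=0,\dots,5).
\end{equation}
In each application below, the left-hand side is a linear combination of at most six fixed exponentials $e^{i\mu t}$, with distinct frequencies $\mu\in(-2,2)$. Inverting a Vandermonde matrix shows that the coefficient of each of them is $O(\delta\varepsilon^2)$. Note also that $\|y_0\|\to\|\eta_0\|>0$ if the index $0$ occurs and $\xi_0=0$.

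\medskip\noindent
\textbf{Step 4: The form $\beta$ is block diagonal.}
Suppose that the index $0$ occurs, and let $j\neq0$. Take $\xi\in D_j$ and $\gamma=\omega_j$. The frequencies in \eqref{eq:freq} are among $0,\pm\lambda_j$, and the coefficient at $\lambda_j$ is $\varepsilon\beta(\xi,y_0)$. Thus $\beta(\xi,y_0)\to0$. Since $\Hi_0$ is one-dimensional and $\|y_0\|$ stays away from zero, we obtain $\beta(\Hi_j,\Hi_0)=0$.

Next let $j\neq j'$ be nonzero indices. Take $\xi=\xi_j+\xi_{j'}\in D$ and $\gamma=\omega_j-\omega_{j'}$, and put $\mu=\lambda_j-\lambda_{j'}\ne0$. Apart from a constant, the expansion of \eqref{eq:freq} consists of the term $\varepsilon^2e^{i\mu t}\beta(\xi_j,\xi_{j'})$ and the terms
\[
\varepsilon e^{i\lambda_kt}\beta(\xi_k,y_l),\qquad\varepsilon e^{-i\lambda_lt}\beta(y_k,\xi_l),\qquad\text{where }\omega_k-\omega_l=\gamma .
\]
For these pairs $(k,l)$ we have $\lambda_k-\lambda_l=\mu$. So a term of the first type has frequency $\mu$ only if $l=0$, and a term of the second type only if $k=0$. Such terms vanish by the previous paragraph. Hence $\beta(\xi_j,\xi_{j'})=O(\delta)$, and it follows that $\beta(\Hi_j,\Hi_{j'})=0$.

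\medskip\noindent
\textbf{Step 5: The diagonal blocks vanish.}
If $\beta$ had exactly one nonzero block, say on $\Hi_j$, we would get $|V_{\eta_j}f_j|=|V_{\eta_j}h_j|$. Then $h_j\in\T f_j$, and the block would be zero after all.

The positive and negative indices of inertia of $\beta$ are at most one. So if $\beta\neq0$, it has exactly two nonzero blocks, and
\[
\pm\beta(x,x)=Q_0(x)\cdot(\pm1)=|\langle x_j,u\rangle|^2-|\langle x_{j'},v\rangle|^2,
\]
with $j\ne j'$ and nonzero vectors $u\in\Hi_j$, $v\in\Hi_{j'}$. Choosing the sign suitably, we may assume $j\neq0$. For $\xi=\xi_j+\xi_{j'}\in D$, put $\alpha=\langle\xi_j,u\rangle$, $\alpha'=\langle\xi_{j'},v\rangle$, $q=\langle y_j,u\rangle$ and $q'=\langle y_{j'},v\rangle$. With $\gamma=0$, equation \eqref{eq:freq} reads
\[
|q+\varepsilon\alpha e^{i\lambda_jt}|^2-|q'+\varepsilon\alpha'e^{i\lambda_{j'}t}|^2=O(\delta\varepsilon^2).
\]
Choose $\xi_j$ with $\alpha\neq0$. The frequency $\lambda_j$ then gives $q=O(\delta\varepsilon)$.

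If $j'=0$, take $\xi_{j'}=0$. The frequency $0$ gives $q'=O(\varepsilon)$, which contradicts $|q'|\to\|\eta_0\|\|v\|>0$. If $j'\neq0$, choose $\xi_{j'}$ with $0<|\alpha'|\neq|\alpha|$. The frequency $\lambda_{j'}$ gives $q'=O(\delta\varepsilon)$, and the frequency $0$ then gives $|\alpha|^2-|\alpha'|^2=O(\delta)$, which is again a contradiction. Thus $\beta=0$.
\end{proof}

An irreducible representation of $G$ either has $\Hi_\ap=0$, or has $\Hi=\Hi_\omega$ for some $\omega$. In the latter case we say that it is of \textbf{Schr\"odinger type}, with form $\omega$. Characters are included, with form $0$.

\begin{corollary}\label{cor:cases}
\begin{enumerate}
\item[(a)] Let $G$ be as in Theorem \ref{thm:criterion}, for example connected and solvable. A countable direct sum of irreducible representations does phase retrieval if and only if no two summands are of Schr\"odinger type with equal or opposite forms.
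\item[(b)] A representation of a connected semisimple Lie group without compact factors does phase retrieval if and only if its space of invariant vectors has dimension at most one.
\item[(c)] Let $\pi$ be a representation of $\mathbb{H}^n$ in which no nonzero vector is fixed by the center. Let $m(\lambda)$ be the multiplicity with which the Schr\"odinger representation of parameter $\lambda$ occurs as a subrepresentation. Then $\pi$ does phase retrieval if and only if $m(\lambda)+m(-\lambda)\le1$ for all $\lambda\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is a restatement of \eqref{eq:criterion}. In (b), only $\omega=0$ occurs, and $\Hi_0$ is the space of invariant vectors. In (c), we have $\Hi_0=0$, and $k=0$ in \eqref{eq:SvN} for all $\omega\ne0$. So there is no singular continuous spectrum in either case.
\end{proof}

In particular, the example $\sigma\oplus\overline\sigma$ from \cite{FO} is resolved as follows, for any irreducible representation $\sigma$ of a connected nilpotent group. If $\sigma$ is of Schr\"odinger type, every window fails. Otherwise a generic window succeeds, even for the sum of infinitely many copies of $\sigma$ and $\overline\sigma$.

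\begin{remark}\label{rem:singular}
The spectral hypothesis in Theorem \ref{thm:criterion} cannot be omitted, even for $G=\R^2$. Let $(x_1,x_2)$ act on $L^2(\R)$ by multiplication with $e^{i(x_1s+x_2s^2)}$, and let $\eta$ vanish nowhere. Put $u=f\overline\eta$. Then $|V_\eta f|^2$ is the Fourier transform of the image of the measure $u(s)\overline{u(s')}\,ds\,ds'$ under the map $(s,s')\mapsto(s-s',s^2-s'^2)$. This map is injective off the diagonal, so $\eta$ does phase retrieval, although $\Hi_0$ is infinite-dimensional. This is the known uniqueness result for the free Schr\"odinger evolution; see \cite{Ja}.
\end{remark}

\section{Wavelet transforms}

Let $H<GL(d,\R)$ be a closed subgroup, not necessarily connected. The group $G=\R^d\rtimes H$ acts on $L^2(\R^d)$ by the quasi-regular representation
\[
\pi(x,h)f(y)=|\det h|^{-1/2}f(h^{-1}(y-x)),
\]
and $V_\eta$ is the associated wavelet transform. The window $\eta$ is \textbf{admissible} if $V_\eta$ is an isometry into $L^2(G)$, taken with respect to the left Haar measure $|\det h|^{-1}dx\,dh$.

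\begin{theorem}\label{thm:wavelet}
Let $H$ be infinite. Then a generic $\eta\in L^2(\R^d)$ is free, and in particular does phase retrieval. If $\pi$ has an admissible vector, then it has an admissible vector that is free.
\end{theorem}

\begin{proof}
We first find $a_n\in G$ and $b_n\to e$ such that $a_nb_na_n^{-1}$ converges to a nonzero translation.

If $H$ is not discrete, choose $X$ in its Lie algebra and $v\in\R^d$ with $Xv\neq0$. For $a_n=(nv,I)$ and $b_n=(0,\exp(X/n))$, we get $a_nb_na_n^{-1}\to(-Xv,I)$.

If $H$ is discrete, there are $h_n\in H$ with $|\det h_n|\geq1$ and $\|h_n\|\to\infty$. Indeed, if some $h\in H$ has $|\det h|>1$, we can take its powers. Otherwise $|\det h|=1$ on $H$, and $H$ cannot be bounded because it is closed, discrete and infinite. After passing to a subsequence, there are $x_n\to0$ with $h_nx_n\to v\neq0$. Put $a_n=(0,h_n)$ and $b_n=(x_n,I)$.

A nonzero translation has no eigenvectors in $L^2(\R^d)$. So the first assertion follows from Lemmas \ref{lem:copy} and \ref{lem:free}.

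Now let $\eta_*$ be admissible. Let $\mathcal{B}$ be the space of all $\eta$ for which $V_\eta:L^2(\R^d)\to L^2(G)$ is bounded. By Fatou's lemma, it is complete in the norm $\|\eta\|+\|V_\eta\|$. It is invariant under $\pi(G)$ and contains the cyclic vector $\eta_*$. Hence it contains a countable set $D$ that is dense in $L^2(\R^d)$.

We have $V_{\pi(a_n)^{-1}\xi}f(g)=V_\xi f(ga_n^{-1})$. Thus $\|V_{\pi(a_n)^{-1}\xi}\|$ equals $\|V_\xi\|$ in the first case, and $|\det h_n|^{-1/2}\|V_\xi\|$ in the second. In both cases the sequence is bounded. Lemmas \ref{lem:copy} and \ref{lem:free} therefore provide a free vector $\eta\in\mathcal{B}$ with $\|V_\eta-V_{\eta_*}\|<1/2$. The operator $S=V_\eta^*V_\eta$ is positive and invertible, and it commutes with $\pi$. So $V_{S^{-1/2}\eta}=V_\eta S^{-1/2}$ is an isometry with the same range as $V_\eta$, and $S^{-1/2}\eta$ is admissible and free.
\end{proof}

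\section*{Concluding remarks}

Although we used Baire's theorem, the windows of Lemma \ref{lem:copy} have a concrete form. Repeating the density argument with nested balls produces lacunary series
\[
\eta=\eta_0+\sum_k\varepsilon_k\,\pi(a_{n_k})^{-1}\xi_k,
\]
where $(\xi_k)$ lists each element of $D$ infinitely often. Since the $\varepsilon_k$ decay rapidly, this gives uniqueness but no quantitative stability estimate.

Theorem \ref{thm:reduction} holds for all connected Lie groups, but we have made it explicit only under two restrictions. The first concerns singular continuous spectrum. As Remark \ref{rem:singular} indicates, the answer there depends on additive properties of thin sets, already for abelian groups. The second concerns compact simple quotients. For a compact group, a cyclic representation contains each irreducible with multiplicity at most its dimension, so the criterion must involve numerical bounds on multiplicities. These two cases remain open here. Our method needs group elements close to the identity, and it gives no information on finite groups.

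\end{document}
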